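\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\calclayout

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liel}{\mathfrak l}
\newcommand{\lien}{\mathfrak n}
\newcommand{\lies}{\mathfrak s}
\newcommand{\liet}{\mathfrak t}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Linear maps preserving the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

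\begin{document}

\begin{abstract}
Let $G\subset\GL(V)$ be a complex reductive group, let $G_0$ be the group of linear automorphisms of $V$ fixing every $G$-invariant polynomial, and let $H_0$ be the group of those stabilizing the ideal of the null cone. Schwarz determined the identity component of a Levi subgroup $H$ of $H_0$. We give a short proof of his theorem which determines all of $H$: it is the normalizer of a Levi subgroup of $G_0$. We also obtain his description of $G_0$ and $H_0$ for adjoint representations, using neither Dixmier's theorem on vector fields nor any classification.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and reductive groups need not be connected. Let $V$ be a finite dimensional vector space, let $G\subset\GL(V)$ be reductive and set $R=\C[V]$. Write $R_+$ for the polynomials without constant term. The ideal $\I=R^G_+R$ defines the null cone as a scheme. Denote by $G_0$ the subgroup of $\GL(V)$ fixing $R^G$ pointwise and by $H_0$ the subgroup stabilizing $\I$. Choose Levi subgroups $G_1\subset G_0$ and $H\subset H_0$ with $G\subset G_1\subset H$. The main theorem of Schwarz \cite[Theorem 3.6]{Sch08a} says that $H^0=\GL(V)^{G_1}(G_1)^0$, where $\GL(V)^{G_1}$ is the centralizer of $G_1$. In \S\ref{sec:levi} we prove this, together with the sharper statement that $H$ is the normalizer of $G_1$ in $\GL(V)$.

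Schwarz constructs, one degree at a time, an $H$-stable space of generators of $R^G$, and he deduces that $G_1$ is normal in $H$. He then splits $H^0$ into semisimple factors and a torus, and he controls the components of $G_1$ by means of homomorphisms into the center of $(G_1)^0$. We keep his idea of exhibiting $G_1$ as the kernel of a representation of $H$. But we use the representation on $\I/R_+\I$, so that nothing has to be constructed, and we need no decomposition of $H^0$. Each half of the argument becomes an application of the exactness of invariants. The inclusion $\GL(V)^{G_1}\subset H$, which is left implicit in \cite{Sch08a}, comes out at the same time.

In \S\ref{sec:adjoint} we prove \cite[Theorem 6.1]{Sch08a}, which computes $G_0$ and $H_0$ for the adjoint representation of a semisimple Lie algebra and extends the theorem of Botta, Pierce and Watkins \cite{BPW83} on $\mathfrak{sl}_n$. The substantial point is that $(G_0)^0=G$. Schwarz takes this from Dixmier's description \cite{Dix79} of all the polynomial vector fields which annihilate $R^G$. Later results of a similar kind rest on classifications of subgroups \cite[\S 4]{Sch12}, \cite[\S 6]{GG15} or on Tits' theorem on automorphisms of buildings \cite{Cos19}. We get it by computing the Hessians of the invariants at a single point.

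\section{The Levi subgroup of $H_0$}\label{sec:levi}

Recall that quotients and closed normal subgroups of reductive groups are reductive, and that a Levi subgroup of a linear algebraic group is a maximal reductive subgroup. Let $K$ be reductive and let $M'\subset M$ be rational $K$-modules. Since $M'$ has a $K$-stable complement,
\begin{equation}\label{eq:exact}
\text{if $K$ acts trivially on $M/M'$, then $M=M^K+M'$.}\tag{$*$}
\end{equation}

Let $N$ be the normalizer of $G$ in $\GL(V)$. It stabilizes $R^G_+$, so $N\subset H_0$. The following lemma is well known (cf.\ \cite[\S 1]{LR79}).

\begin{lemma}\label{lem:normalizer}
The group $N$ is reductive and $N^0=\GL(V)^GG^0$.
\end{lemma}

\begin{proof}
Conjugation by $G$ is trivial on $N/G$, hence on its Lie algebra $\lien/\lieg$. By \eqref{eq:exact}, $\lien=\lien^G+\lieg$. Now $\lien^G=\End(V)^G$ is the Lie algebra of $\GL(V)^G\subset N$, which is a product of general linear groups by Schur's lemma. Thus multiplication maps the connected reductive group $\GL(V)^G\times G^0$ onto $N^0$.
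\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $G$ is a Levi subgroup of $G_0$, and let $H\supset G$ be a Levi subgroup of $H_0$. Then $H=N$. In particular, $H^0=\GL(V)^GG^0$.
\end{theorem}

\begin{proof}
Let $K$ be the kernel of the action of $H$ on $\I/R_+\I$. Then $K$ is reductive, being normal in $H$, and $K\supset G$ since $R^G_+$ maps onto $\I/R_+\I$. By \eqref{eq:exact},
\[
\I=\I^K+R_+R^G_+.
\]
Apply the Reynolds operator $R\to R^G$. It is $R^G$-linear, it preserves degrees and it fixes $\I^K$, so we obtain
\[
R^G_+=\I^K+R^G_+R^G_+.
\]
By induction on the degree, as in Hilbert's proof of finite generation, $K$ fixes every element of $R^G$. Thus $G\subset K\subset G_0$, and $K=G$ by the maximality of $G$. Hence $G$ is normal in $H$, so that $H\subset N\subset H_0$. Since $N$ is reductive by Lemma \ref{lem:normalizer}, the maximality of $H$ gives $H=N$.
\end{proof}

\begin{corollary}\label{cor:general}
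Let $G\subset\GL(V)$ be any reductive group, and let $G_1$ and $H$ be as in the introduction. Then $H$ is the normalizer of $G_1$ in $\GL(V)$, and
\[
H^0=\GL(V)^{G_1}(G_1)^0\subset G_1\GL(V)^G.
\]
\end{corollary}

\begin{proof}
Since $G\subset G_1\subset G_0$, we have $R^{G_1}=R^G$. So replacing $G$ by $G_1$ changes neither $G_0$ nor $H_0$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
It follows that $G_1$ lies in only one Levi subgroup of $H_0$, and that $H_0$ is reductive if and only if it normalizes $G_1$. Compare \cite[Corollaries 3.2 and 3.4]{Sch08a}.
\end{remark}

\section{Adjoint representations}\label{sec:adjoint}

From now on $V=\lieg$ is a semisimple Lie algebra with simple ideals $\lieg_1,\dots,\lieg_r$, and $G$ is its adjoint group. By Schur's lemma, an endomorphism of $\lieg$ commuting with $G$ is a scalar on each $\lieg_i$, so $\GL(\lieg)^G=(\C^*)^r$. The Killing form is a quadratic invariant, hence $G_0$ acts by orthogonal transformations.

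Let $T\subset G$ be a maximal torus, with Cartan subalgebra $\liet$ and Weyl group $W=N_G(T)/T$. Besides the root space decomposition and the fact that the conjugates of $T$ generate $G$, we use the following standard facts \cite[Chapters VII and VIII]{Bou05}.
\begin{enumerate}
\item[(a)] Restriction is an isomorphism $R^G\to\C[\liet]^W$ (Chevalley).
\item[(b)] If $0$ is a root of multiplicity $\dim\liet$ of the characteristic polynomial of $\ad y$, where $y\in\lieg$, then $Gy$ meets $\liet$.
\item[(c)] An automorphism of $\lieg$ which fixes $\liet$ pointwise lies in $T$.
\item[(d)] Each $\lieg_i$ has an automorphism $\psi_i$ of order two which is $-1$ on $\liet\cap\lieg_i$ (a Chevalley involution).
\end{enumerate}
Fix a point $x\in\liet$ at which no root vanishes and whose stabilizer in $W$ is trivial. Let $S$ be the stabilizer of $x$ in $G_0$.

\begin{lemma}\label{lem:planes}
We have $G_0=GS$. The group $S$ fixes $\liet$ pointwise and stabilizes the plane $\lieg_\alpha\oplus\lieg_{-\alpha}$ for every root $\alpha$.
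\end{lemma}

\begin{proof}
Let $y\in G_0x$. Every invariant takes the same value at $x$ and $y$, so $\ad x$ and $\ad y$ have the same characteristic polynomial. By (b), $y$ is conjugate to some $y'\in\liet$. Since $\C[\liet]^W$ separates the $W$-orbits, (a) gives $y'\in Wx$. Thus $G_0x=Gx$ and $G_0=GS$.

For $p\in R^G$ let $\nabla p\colon\lieg\to\lieg$ be the gradient of $p$ relative to the Killing form. Then
\begin{equation}\label{eq:grad}
\nabla p(gy)=g\nabla p(y),\qquad g\in G_0,\ y\in\lieg.\tag{$**$}
\end{equation}
In particular, $h_p:=\nabla p(x)$ is fixed by $S$. As $T\subset S$, the vector $h_p$ lies in $\liet$, so it is the gradient of $p|_\liet$ at $x$. Every element of $\liet$ arises in this way. Indeed, given $\ell\in\liet^*$, choose $f\in\C[\liet]$ whose differential is $\ell$ at $x$ and zero at the other points of $Wx$. Then $\sum_{w\in W}f\circ w$ has differential $\ell$ at $x$, and it extends to an element of $R^G$ by (a). Hence $S$ fixes $\liet$ pointwise and stabilizes $\liet^\perp=\bigoplus_\alpha\lieg_\alpha$.

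Let $B_p\in\End(\lieg)$ be the derivative of $\nabla p$ at $x$, that is, the Hessian of $p$. Differentiating \eqref{eq:grad} with respect to $y$ at $x$ shows that $S$ commutes with $B_p$. Setting $y=x$ and differentiating with respect to $g\in G$ gives $B_p[z,x]=[z,h_p]$ for $z\in\lieg$. Therefore $B_p$ acts on $\lieg_\alpha$ as the scalar $\alpha(h_p)/\alpha(x)$. Now $h_p$ runs through $\liet$, and for roots $\alpha$ and $\beta$ the linear forms $\alpha/\alpha(x)$ and $\beta/\beta(x)$ are equal exactly when $\beta=\pm\alpha$. So the planes $\lieg_\alpha\oplus\lieg_{-\alpha}$ are the joint eigenspaces of the $B_p$ on $\liet^\perp$, and $S$ stabilizes each of them.
\end{proof}

\begin{remark}
The identity $B_p[z,x]=[z,h_p]$ is standard; see, for example, \cite[1.3.3]{Rai07}. Our use of it is an algebraic form of the fact that the root planes are the curvature distributions of a principal adjoint orbit of a compact group \cite{PT88}.
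\end{remark}

\begin{proposition}[\cite{Dix79}]\label{prop:identity}
The identity component of $G_0$ is $G$.
\end{proposition}

\begin{proof}
Let $\liel$ and $\lies$ be the Lie algebras of $G_0$ and $S$. By Lemma \ref{lem:planes}, $\liel=\ad\lieg+\lies$, and $S^0$ lies in the commutative group $\prod_{\alpha>0}\SO(\lieg_\alpha\oplus\lieg_{-\alpha})$. Hence $T\subset S^0$ acts trivially on $\lies$, and therefore on the $G$-module $\liel/\ad\lieg$. The conjugates of $T$ generate $G$, so $G$ acts trivially on this module too, and \eqref{eq:exact} gives $\liel=\liel^G+\ad\lieg$. An element of $\liel^G$ is skew for the Killing form and is a scalar on each $\lieg_i$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:reductive}
The group $H_0$ is reductive.
\end{lemma}

\begin{proof}
There are no nonzero linear invariants, so the quadratic forms in $\I$ are just the $G$-invariant ones. The radical of such a form is an ideal of $\lieg$, and every ideal occurs: take the Killing form of the complementary ideal. Thus $H_0$ permutes the finitely many ideals of $\lieg$, and its unipotent radical $U$, being connected, stabilizes each $\lieg_i$. The space of $U$-fixed vectors in $\lieg_i$ is nonzero and $G$-stable, hence is all of $\lieg_i$. So $U$ is trivial.
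\end{proof}

Let $\tau_i\in\GL(\lieg)$ act as $-\psi_i$ on $\lieg_i$ and as the identity on the other simple ideals. The $\tau_i$ generate a group $\Gamma\simeq(\Z/2\Z)^r$. The components of $H_0$ and $G_0$ are now found essentially as in \cite{Sch08a, Sch08b}.

\begin{theorem}\label{thm:adjoint}
We have $H_0=H=(\C^*)^r\Aut(\lieg)$ and $G_0=\Gamma\ltimes G$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:identity} and Lemma \ref{lem:reductive}, $G_1=G_0$ and $H=H_0$. By Corollary \ref{cor:general}, $H_0$ normalizes $G_0$, hence also $(G_0)^0=G$. Thus $H_0=N$, and clearly $N\supset(\C^*)^r\Aut(\lieg)$. Conversely, conjugation by $\varphi\in N$ induces an automorphism $\sigma$ of $\ad\lieg\simeq\lieg$. Then $\varphi\sigma\inv$ commutes with $\ad\lieg$, so it lies in $(\C^*)^r$. This proves the first assertion.

The group $\Gamma$ lies in $N$, so it stabilizes $R^G$. It fixes $\liet$ pointwise, hence $\Gamma\subset G_0$ by (a). Now let $s\in S\subset(\C^*)^r\Aut(\lieg)$. Since $s$ permutes the $\lieg_i$ and fixes $\liet$ pointwise, it stabilizes each $\lieg_i$, where it acts as $\lambda_i\sigma_i$ with $\lambda_i\in\C^*$ and $\sigma_i\in\Aut(\lieg_i)$. Both $s$ and $\sigma_i$ preserve the Killing form, so $\lambda_i=\pm1$. The product of $s$ with those $\tau_i$ for which $\lambda_i=-1$ is an automorphism of $\lieg$ fixing $\liet$ pointwise, and it lies in $T$ by (c). Hence $G_0=GS=G\Gamma$. Finally, $-\psi_i$ is not an automorphism of $\lieg_i$, so $\Gamma\cap G$ is trivial.
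\end{proof}

\end{document}
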